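\documentclass{article}
\usepackage[a4paper,margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\git}{/\!/}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
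\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}

\title{Spectral Intertwining Operators on Arbitrary Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

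\begin{abstract}
Let $P$ and $Q$ be parabolic subgroups of a Langlands dual group with a common Levi subgroup $M$. We determine all natural transformations $\Eis_P\to\Eis_Q$ of spectral Eisenstein series, on every connected component of the stack of L-parameters of $M$. Depending on a condition on inertia, they either form a free module of rank one over the center, with an explicit generator, or they all vanish. This removes both hypotheses of Chen's integral intertwining theorem, ellipticity of the component and Weyl invariance of the central weight. Assuming the categorical local Langlands correspondence, we also prove Langlands' normalization conjecture for all irreducible representations, up to a constant on each Bernstein component.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $\bG$ be a connected reductive group over a $p$-adic field $F$ whose residue field has $q$ elements. If $\bP$ and $\bQ$ are parabolic subgroups with Levi subgroup $\bM$, the normalized inductions are related by the standard intertwining operator
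\[
J_{\bQ|\bP}(\pi)\colon i_{\bP}\pi\to i_{\bQ}\pi ,
\]
which depends rationally on $\pi$ (\cite{Wal03}, IV.1; \cite{Dat05}). Langlands conjectured that these operators become transitive after multiplication by a quotient $L(1)/L(0)$ of adjoint L-factors and by an $\epsilon$-factor (\cite{Lan76}, Appendix II). Shahidi \cite{Sha90} proved this for generic representations, with his own local factors, and Arthur treated quasi-split classical groups (\cite{Art13}, section 2.3).

We use plain letters for the dual groups, which are defined over $k=\overline{\mathbb{Q}}_\ell$. Under the categorical correspondence conjectured by Fargues--Scholze \cite{FS}, parabolic induction is expected to become the spectral Eisenstein series
\[
\Eis_P=p_{P*}q_P^*\colon D\Coh(\Par_M)\to D\Coh(\Par_G),\qquad
\Par_M\xleftarrow{q_P}\Par_P\xrightarrow{p_P}\Par_G
\]
(see \cite{Zhu20}, \cite{HM26}; the stack $\Par_P$ is derived). The spectral counterpart of the theory of intertwining operators is therefore the computation of $\Hom(\Eis_P,\Eis_Q)$.

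This problem was taken up by Chen \cite{Che26}, who constructed a canonical isomorphism $J^\circ_{Q|P}$ over a dense open subset of the coarse moduli space. The integral intertwining theorem (\textit{loc.\ cit.}, Theorems 1.2.2 and 3.4.1) says that $\Hom(\Eis_P,\Eis_Q)$ is freely generated by $L(1,\fn_Q/(\fn_P\cap\fn_Q))^{-1}J^\circ_{Q|P}$, under two hypotheses:
\begin{itemize}
\item the component of $\Par_M$ consists of elliptic semisimple parameters;
\item the functors are restricted to a block whose central weight is invariant under the relevant Weyl group.
\end{itemize}
The proof uses Zhu's unipotent categorical correspondence \cite{Zhu25}. Assuming the categorical conjecture, Chen deduces Langlands' conjecture up to a unit, for supercuspidal representations with elliptic semisimple parameter.

On the automorphic side, the first hypothesis excludes every representation that is not supercuspidal, and also the supercuspidal ones whose parameter has monodromy. The second excludes most components of $\operatorname{Bun}_{\bM}$. The purpose of this article is to remove both. Morphisms between Eisenstein series of general weight also occur in the spectral geometric lemma of Hansen--Mann \cite{HM26}, and in the semiorthogonal decompositions of Bu--P\u{a}durariu--Toda \cite{BPT26} and Bertoloni Meli--Koshikawa \cite{BMK26}. To our knowledge, $\Hom(\Eis_P,\Eis_Q)$ had not been determined beyond Chen's case.

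\subsection{Main results}

Let $I\subset W_F$ be the inertia group and $\Fr$ an arithmetic Frobenius. Let $P,Q\subset G$ be $W_F$-stable parabolic subgroups with a common $W_F$-stable Levi subgroup $M$. Put
\[
Z=(Z(M)^{W_F})^\circ,\qquad \fv=\fv_{Q|P}=\fn_Q\cap\fn_{\bar P}\simeq \fn_Q/(\fn_P\cap\fn_Q),
\]
where $\bar P$ is opposite to $P$ and $\fn_P$ is the Lie algebra of the unipotent radical $N_P$.

Fix an \emph{arbitrary} connected component $X$ of $\Par_M$, with coarse moduli space $\bar X$. We restrict all functors to $D\Coh(X)$ and take natural transformations in the $k$-linear $\infty$-categorical sense. They form a module over the center $\CZ(X)=\End(\mathrm{id}_{D\Coh(X)})$.

For a representation $\fw$ of ${}^LM$, let $\fw^I$ denote the invariants of $\phi(I)$, and consider the regular function
\[
L(s,\fw)^{-1}\colon\ \phi\mapsto\det(1-q^{-s}\phi(\Fr)\mid\fw^I)
\]
on $\bar X$. Let $U\subset\bar X$ be the non-vanishing locus of $\delta=L(0,\fg/\fm)^{-1}L(1,\fg/\fm)^{-1}$. Over $U$, both $\Eis_P$ and $\Eis_Q$ are the direct image along $\Par_M\to\Par_G$. This defines $J^\circ_{Q|P}$, and as in \cite{Che26} we put
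\[
J_{Q|P}=\frac{L(0,\fv)}{L(1,\fv)}\,J^\circ_{Q|P}.
\]

To describe the generator, choose $\phi\in X$ and put $\tau=\phi|_I$. Let $A$ be the neutral component of the $\phi(\Fr)$-fixed points in the center of $C_M(\tau)^\circ$. This torus contains $Z$ and acts on the fibers of every sheaf on $X$. Write $\fv^I=\bigoplus_\alpha\fv^I_\alpha$ for the decomposition under $A$, and $L(s,\fv_\alpha)$ for the corresponding factors of $L(s,\fv)$. Let $\alpha^\vee\in X_*(A)_{\mathbb{Q}}$ be the vector orthogonal to $\ker\alpha$ with $\langle\alpha,\alpha^\vee\rangle=2$, for the trace form of a faithful representation of $G$.

\begin{theorem}[Integral intertwining on all components]\label{main}
Let $X$ be any connected component of $\Par_M$.
\begin{enumerate}
\item Suppose that $[\fm^I,\fm^I]$ acts trivially on $\fv^I$. Then each $\alpha^\vee$ is a cocharacter, and there is an element $\Delta\in\CZ(X)$ which acts in $A$-weight $\chi$ by
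\[
\Delta_\chi=\prod_\alpha L(0,\fv_\alpha)^{-\max(0,\,\langle\chi,\alpha^\vee\rangle+1)}.
\]
The operator $\Delta J_{Q|P}$ extends uniquely to a transformation $j_{Q|P}\colon\Eis_P\to\Eis_Q$. The $\CZ(X)$-module $\Hom(\Eis_P,\Eis_Q)$ is free of rank one with basis $j_{Q|P}$.
\item Suppose that $[\fm^I,\fm^I]$ acts nontrivially on $\fv^I$. Then $\Hom(\Eis_P,\Eis_Q)=0$.
\end{enumerate}
\end{theorem}

The second case occurs already for $GL_1\times GL_2\subset GL_3$, with $Q=\bar P$ and $X$ the unipotent component. If $X$ is elliptic, then $\fm^I$ is abelian and $A=Z$ (\cite{Che26}, section 3.1), so the first case applies.

\begin{corollary}[Elliptic components, all blocks]
Let $X$ be elliptic. On any block of $D\Coh(X)$ with central weight $\chi\in X^*(Z)$, the module $\Hom(\Eis_P,\Eis_Q)$ is free of rank one over the center of the block, with basis
\[
L(1,\fv)^{-1}\prod_\alpha L(0,\fv_\alpha)^{-\max(\langle\chi,\alpha^\vee\rangle,\,-1)}\;J^\circ_{Q|P}.
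\]
\end{corollary}

Chen's theorem is the case where all $\langle\chi,\alpha^\vee\rangle$ vanish. If they are all negative, the basis is $J_{Q|P}$ itself.

The main ingredient is a Hartogs principle (Theorem \ref{hartogs}): transformations $\Eis_P\to\Eis_Q$ extend uniquely across subsets of codimension two in $\bar X$. This holds although whole irreducible components of $X$ can lie over such a subset. It reduces the problem to rank one, and it replaces the use of \cite{Zhu25}. Theorem \ref{main} is proved in section \ref{sec-integral}.

Our second result shows that $J_{Q|P}$ behaves like the classical operator on every component, including those in the second case above.

\begin{theorem}[Unnormalized intertwining]\label{unnorm}
Let $X$ be any connected component of $\Par_M$.
\begin{enumerate}
\item The operator $J_{Q|P}$ extends to the locus $L(0,\fv)^{-1}\neq0$. Over this locus it is a basis of $\Hom(\Eis_P,\Eis_Q)$ over the center.
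\item Restriction to the open Bruhat cell defines a natural map
\[
\rho\colon\Hom(\Eis_P\CF,\Eis_{\bar P}\CG)\to\Hom(\CF,\CG),\qquad \CF,\CG\in D\Coh(X),
\]
and $\rho(J_{\bar P|P})=\mathrm{id}$ over $U$.
\end{enumerate}
\end{theorem}

This is proved in section \ref{sec-open}. Theorems \ref{main} and \ref{unnorm} are unconditional. The last result assumes the part of the categorical conjecture recorded in Hypothesis \ref{hyp}.

\begin{theorem}[Compatibility]\label{compat}
Assume Hypothesis \ref{hyp}. Let $\fs$ be any Bernstein block of $\bM(F)$, with center $\CZ_\fs$.
\begin{enumerate}
\item On $\fs$, the operator $J_{\bQ|\bP}$ corresponds to $J_{Q|P}$ up to a unit of $\CZ_\fs$.
\item There is a constant $c\in k^\times$ such that on $\fs$
\[
J_{\bP|\bQ}J_{\bQ|\bP}=c\,\Lambda_{Q|P},\qquad
\Lambda_{Q|P}:=\frac{L(0,\fv)L(0,\fv^*)}{L(1,\fv)L(1,\fv^*)}.
\]
\item There are constants $c_{Q|P}\in k^\times$ such that the operators
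$c_{Q|P}\,L(1,\fv_{Q|P})L(0,\fv_{Q|P})^{-1}J_{\bQ|\bP}$
are transitive on $\fs$.
\end{enumerate}
\end{theorem}

Compared with \cite{Che26}, Theorem 4.2.2, there is no condition on the representation or on its parameter, and the error in Langlands' conjecture is a constant rather than an invertible function. We do not identify this constant with the predicted $\epsilon$-factor. Remark \ref{sharp} shows that this cannot be done from Hypothesis \ref{hyp} alone.

Section 2 contains two computations in rank one. Section 3 reduces the general case to them. Section 4 gives the comparison with the classical operators.

\section{The rank one case}

In this section, $T$ is a torus, $\alpha$ is a nontrivial character of $T$, $f=\alpha-1$, and $\Omega\subset T$ is an affine open subset. We fix $h\in\CO(\Omega)[1/f]$.

\subsection{Intertwining across a monodromy line}

The first computation is the one made in \cite{Che26}, section 2.4.

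\begin{lemma}\label{line}
Let $R=\CO(\Omega)[u]/(fu)$ and $E,E'\in\{R,R/u\}$. Multiplication by $h$ on $E[1/f]=E'[1/f]=\CO(\Omega)[1/f]$ comes from an $R$-linear map $E\to E'$ if and only if $h\in f^e\CO(\Omega)$, where $e=1$ for $(E,E')=(R/u,R)$ and $e=0$ otherwise.
\end{lemma}

\begin{proof}
A map is determined by the image of $1$. This image is arbitrary, except for $(R/u,R)$, where it must lie in the annihilator $fR$ of $u$. The image of $E'$ in $E'[1/f]$ is $\CO(\Omega)$.
\end{proof}

\subsection{Intertwining across a root}

Let $S$ be a connected reductive group of semisimple rank one with maximal torus $T$. Let $B,B'$ be Borel subgroups containing $T$, and suppose that $\alpha$ is the root of $B'$. Consider the Grothendieck--Springer map
\[
\pi_B\colon S\times^BB\to T\times S,\qquad (g,b)\mapsto(\bar b,gbg^{-1}).
\]
For $\lambda\in X^*(T)$, let $\CO_B(\lambda)$ be the pullback of the line bundle $S\times^B\lambda$ on $S/B$, and put $E_B=R\pi_{B*}\CO_B(\lambda)$. Where $f\neq0$, the source of $\pi_B$ is identified with $S/T\times\{f\neq0\}$. The same holds for $B'$, so there we have an isomorphism $J^\circ\colon E_B\to E_{B'}$.

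\begin{proposition}[The exponent in rank one]\label{root}
The map $hJ^\circ$ extends to a morphism $E_B\to E_{B'}$ in the derived category of $\Omega\times S$ if and only if $h\in f^e\CO(\Omega)$, where
\[
e=\begin{cases}0&\text{if }B=B',\\ \max(\langle\lambda,\alpha^\vee\rangle,-1)&\text{if }B\neq B'.\end{cases}
\]
\end{proposition}

\begin{proof}
The module $H=\Hom(E_B,E_{B'})$ is finite over $\CO(\Omega\times S)$ and commutes with flat base change. The obstruction is the class of $hJ^\circ$ in the cokernel of $H\to H[1/f]$. Its support is closed and $S$-stable, and consists of points $(t_0,t_0u)$ with $f(t_0)=0$ and $u$ unipotent. Hence it suffices to work over the completed local rings at the points $(t_0,t_0)$.

Since $t_0$ is central, translation and the exponential identify the situation with its Lie algebra version. The center of the Lie algebra only contributes parameters, which we omit from the notation. So we may compute for $\mathfrak{sl}_2$, with $f$ replaced by the eigenvalue $t$. Then $\pi_B$ and $\pi_{B'}$ are small resolutions of the normal cone
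\[
\Sigma=\{(t,x)\in\mathbb{A}^1\times\mathfrak{sl}_2\mid\det x=-t^2\},
\]
and are isomorphisms outside its vertex $o$. The source of each is the total space of $\CO(-1)^{\oplus2}$ over $\mathbb{P}^1$. In particular, $\CM=H^0(E_B)$ and $\CM'=H^0(E_{B'})$ are reflexive of rank one on $\Sigma$. A rational function preserving such a module is regular, which settles the case $B=B'$.

Let $B\neq B'$ and $n=\langle\lambda,\alpha^\vee\rangle$. The bundles $\CO_B(\lambda)$ and $\CO_{B'}(\lambda)$ have degrees $n$ and $-n$ on $\mathbb{P}^1$. The two eigenlines of $x$ define a map $\Sigma\smallsetminus o\to\mathbb{P}^1\times\mathbb{P}^1$. The operator $J^\circ$ is the pullback of a trivialization of $\CO(-n,-n)$ on the complement $S/T$ of the diagonal, and such a trivialization has order $-n$ along the diagonal. The eigenlines of $\left(\begin{smallmatrix}t&1\\0&-t\end{smallmatrix}\right)$ are spanned by $(1,0)$ and $(1,-2t)$, so the diagonal pulls back to the reduced divisor $t=0$. Therefore $t^nJ^\circ$ is an isomorphism on $\Sigma\smallsetminus o$ (compare \cite{GR15}, section 5.1). By reflexivity it identifies $\CM$ with $\CM'$.

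Write $h=gt^n$. If $hJ^\circ$ extends, then $g$ preserves $\CM$ and is regular. If $n\geq-1$, then $E_B=\CM$, and for regular $g$ the composite $\CM\xrightarrow{g}\CM'\to E_{B'}$ is an extension. This gives $e=n$.

If $n\leq-2$, then $E_{B'}=\CM'$ and there is a triangle
\[
\CT[-2]\xrightarrow{\ \xi\ }\CM\to E_B,\qquad
\CT=H^1(E_B)=\bigoplus_{j=0}^{-n-2}H^1(\mathbb{P}^1,\CO(n+j))\otimes\Sym^jk^2 .
\]
An extension exists if and only if $g\xi=0$, and this holds if $g\CT=0$. Conversely, $H^1_o(E_B)=0$, because the exceptional curve has codimension two. So $\xi$ induces an injection $\CT\to H^2_o(\CM)$, and $g\xi=0$ implies $g\CT=0$.

Multiplication by $t$ raises $j$ by one, so $t^{-n-1}\CT=0$. On the other hand $t^{-n-2}\CT\neq0$, because any nonzero section of $\CO(-n-2)$ maps $H^1(\CO(n))$ onto $H^1(\CO(-2))$. Thus the condition is $t^{-n-1}\mid g$, which gives $e=-1$.
\end{proof}

\section{The general case}

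We keep the notation of section 1.2. Recall that $C_G(Z)=M$, and that $P$ and $Q$ are defined by cocharacters of $Z$. Functors and fiber products of stacks are derived.

\subsection{Structure of general components}

We view parameters as homomorphisms to the L-group. For $H\in\{M,P,Q,G\}$, let $X_H$ be the component of $\Par_H$ receiving $X=X_M$. Contraction by a cocharacter of $Z$ shows that $X_P=q_P^{-1}(X)$. Let $X_{H,0}$ be the corresponding stack of parameters without monodromy.

Choose $\phi\in X_{M,0}$, and put $\tau=\phi|_I$, $\sigma=\phi(\Fr)$ and $H_\tau=C_H(\tau)$. Cocycles of finite groups are rigid in characteristic zero, so
\[
X_{H,0}=H_\tau^\circ\sigma/H_\tau^1,
\]
where $H^1_\tau\subset H_\tau$ is the stabilizer of the coset $H_\tau^\circ\sigma$ under conjugation (see \cite{DHKM25} and \cite{Che26}, section 3.1). This stack is smooth of dimension $0$. The stack $X_H$ is the derived zero locus of $1-q^{-1}\Fr$ in the vector bundle $\fh^I$ over $X_{H,0}$. The coarse spaces $\bar X=M_\tau^\circ\sigma\git M^1_\tau$ and $\bar X_G$ are irreducible affine varieties. Their closed points are the classes of semisimple parameters.

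All these cocycles factor through one quotient $\Gamma$ of $W_F$ in which inertia has finite image. Fix $d\geq1$ such that $\Fr^d$ is central in $\Gamma$ and acts trivially on $G$. We then regard $\phi(\Fr^d)$ as an element of $H$. It centralizes $\phi$ and scales the monodromy by $q^d$.

Now let $\phi$ be semisimple. Put
\[
S_H=C_H(\phi),\qquad V_H=\{N\in\fh^I\mid\Ad(\sigma)N=qN\},
\]
and consider the derived stack
\[
Y_H=\{(s,N)\in S_H^\circ\times V_H\mid\Ad(s)N=N\}/S_H .
\]
It maps to $X_H$ by $(s,N)\mapsto(\phi_s,N)$, where $\phi_s|_I=\tau$ and $\phi_s(\Fr)=s\sigma$. Formal versions of the next lemma appear in \cite{BCHN23} and \cite{BMK26}.

\begin{lemma}[Slices]\label{slice}
There are affine open neighborhoods $\Omega\subset S_M^\circ\git S_M$ and $\Omega_G\subset S_G^\circ\git S_G$ of $1$, \'etale over $\bar X$ and $\bar X_G$, such that $\Omega$ maps into $\Omega_G$ and
\[
Y_G|_{\Omega_G}\simeq X_G\times_{\bar X_G}\Omega_G,\qquad
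Y_H|_\Omega\simeq X_H\times_{\bar X}\Omega\quad(H=M,P,Q).
\]
\end{lemma}

\begin{proof}
The operator $\Ad(s\sigma)-q$ is invertible on $\fh^I/V_H$ over a neighborhood of $1$ in the coarse space. So we may ignore the monodromy.

For $H=M,G$, the map $H^1_\tau\times^{S_H}S_H^\circ\to H_\tau^\circ\sigma$ is \'etale at $(1,1)$, since $\fh^I=\Lie S_H\oplus(1-\sigma)\fh^I$. It identifies the closed orbits of $(1,1)$ and $\sigma$. The assertion is then Luna's fundamental lemma \cite{Lun73}.

For $H=P$, let $\tilde\Omega\subset S_M^\circ$ be the preimage of $\Omega$, and put $N_1=N_P\cap P_\tau$ and $N_2=N_P\cap S_P$. We must show that
\[
N_1\times^{N_2}(N_2\times\tilde\Omega)\to N_1\times\tilde\Omega,\qquad
(u,v,s)\mapsto(uv\,s\sigma\,u^{-1}(s\sigma)^{-1},s)
\]
is an isomorphism. Both sides are smooth and affine over $\tilde\Omega$, and a cocharacter of $Z$ contracts both onto $\tilde\Omega$. After shrinking $\Omega$, the operator $1-\Ad(s\sigma)$ is invertible on $\Lie N_1/\Lie N_2$. Then the map is \'etale along $\tilde\Omega$, hence an isomorphism by the graded Nakayama lemma. The case $H=Q$ is the same.
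\end{proof}

We record three consequences.
\begin{itemize}
\item The dimension $r$ of $\bar X$ is the rank of $S_M$. It is also the rank of $S_G$, because $S_M=C_{S_G}(Z)$.
\item We have $\phi\in U$ if and only if $S_G^\circ=S_M^\circ$ and $V_G=V_M$. In that case $Y_P=Y_M$. So $X\to X_P$ is an isomorphism over $U$, which justifies the definition of $J^\circ_{Q|P}$.
\item Some point of $U$ satisfies $S_G=S_M$. Indeed, for general $z\in Z$ we have $\phi_z\in U$, and the centralizer in $G$ of the semisimple element $\phi_z(\Fr^d)=z^d\phi(\Fr^d)$ lies in $C_G(Z)=M$.
\end{itemize}

\subsection{Extension across codimension two}

The functor $\Eis_P$ on quasi-coherent complexes has kernel
\[
K_P=(q_P,p_P)_*\CO_{X_P}\quad\text{on }X\times X_G,
\]
and transformations of such functors are morphisms of kernels (\cite{BFN10}, Theorem 1.2). This functor and its restriction to $D\Coh(X)$ are both left Kan extended from perfect complexes. Hence $\Hom(\Eis_P,\Eis_Q)=\Hom(K_P,K_Q)$.

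For $\Omega$ quasi-compact, separated and \'etale over $\bar X$, put $X_\Omega=X\times_{\bar X}\Omega$ and
\[
\CN(\Omega)=\Hom_{X_\Omega\times X_G}(K_P,K_Q),\qquad \CZ(\Omega)=\End(\mathrm{id}_{D\Coh(X_\Omega)}).
\]
We use \emph{excision} in the following form. If a separated representable \'etale map carries a closed substack isomorphically onto a closed substack, then its direct image is fully faithful on complexes supported on the former. For instance, applying this to the diagonal and to $\Omega\times\Omega\to\Omega\times\bar X$ shows that $\CZ$ is the special case $G=M$ of $\CN$.

\begin{lemma}[The Steinberg stack]\label{steinberg}
The stack $\mathrm{St}=X_{P,0}\times_{X_{G,0}}X_{Q,0}$ is classical and Cohen--Macaulay of pure dimension $0$. The fibers of $\mathrm{St}\to X_{Q,0}\to\bar X$ have dimension at most $-r$.
\end{lemma}

\begin{proof}
Fix a semisimple $\phi$. By the Jordan decomposition, a point of the fiber over $\phi$ is given by a unipotent $u\in S_G$ and a point of $(G/P)^\phi\times(G/Q)^\phi$ fixed by $u$, up to $S_G$.

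The image of $\phi$ acts through a reductive group, so $(G/P)^\phi$ is smooth and $\Lie S_G$ surjects onto its tangent spaces. Hence it is a finite union of flag varieties of $S_G^\circ$, and so is $(G/Q)^\phi$. By the Bruhat decomposition, the fiber is covered by finitely many stacks $\mathrm{Unip}(P_1\cap P_2)/(P_1\cap P_2)$, up to finite groups, where $P_1,P_2\subset S_G^\circ$ are parabolic. The group $P_1\cap P_2$ has rank $r$, so its unipotent variety has codimension $r$. This proves the bound.

It follows that $\dim\mathrm{St}\leq0$. As a fiber product of smooth stacks of dimension $0$, the stack $\mathrm{St}$ is quasi-smooth of virtual dimension $0$. Thus it is a classical local complete intersection of pure dimension $0$.
\end{proof}

\begin{theorem}[Hartogs principle]\label{hartogs}
Let $C\subset\Omega$ be closed of codimension at least $c\geq0$. Then
\[
\Ext^i_{X_\Omega\times X_G}(K_P,R\Gamma_CK_Q)=0\qquad\text{for }i<c.
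\]
\end{theorem}

\begin{proof}
View $\CR=R\Gamma_C(\Omega,\CO)$ as a complex of $\CO(\bar X)$-modules. We must show that $R\Hom_{X\times X_G}(K_P,K_Q\otimes\CR)$ lies in $D^{\geq c}$. Note that $D^{\geq c}$ is closed under limits and extensions.

\medskip
\emph{Step 1: parameters without monodromy.} Let $\mu_P\colon X_{P,0}\to X_{M,0}\times X_{G,0}$ be the natural map, and similarly for $Q$. We claim that for vector bundles $\CB$ on $X_{P,0}$ and $\CB'$ on $X_{Q,0}$,
\begin{equation}\label{step1}
R\Hom(\mu_{P*}\CB,\mu_{Q*}\CB'\otimes\CR)\in D^{\geq c}.
\end{equation}
The graph $X_{P,0}\to X_{M,0}\times X_{P,0}$ is an affine morphism. Its target is the quotient of an affine scheme by $M^1_\tau\times P^1_\tau$. So the direct image of $\CB$ along it is a sheaf, with a left resolution by direct sums of external products $\CA\boxtimes\CB_1$ of vector bundles. Hence we may replace $\mu_{P*}\CB$ by $\CA\boxtimes p_*\CB_1$, where $p\colon X_{P,0}\to X_{G,0}$.

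The map $p$ is proper and representable, between smooth stacks of equal dimension. Thus $p_*\CB_1$ is perfect with dual $p_*(\CB_1^\vee\otimes\omega_p)$, where $\omega_p$ is a line bundle in degree $0$. By adjunction and base change, the complex in question becomes $R\Gamma(\mathrm{St},\CB_2\otimes\CR)$ for a vector bundle $\CB_2$. This is the cohomology of $\mathrm{St}\times_{\bar X}\Omega$ with supports in the preimage of $C$. By Lemma \ref{steinberg}, that preimage has codimension at least $c$ in a Cohen--Macaulay stack. This proves \eqref{step1}.

\medskip
\emph{Step 2: graded morphisms.} Let $\Gm$ scale the monodromy, and give weight $1$ to linear functions of it. For a representation $\fw$ of ${}^LH$, let $\CE_\fw$ be the complex $(\fw^I)^*\to(\fw^I)^*$ on $X_{H,0}$ dual to $1-q^{-1}\Fr$, placed in degrees $-1,0$ and in weight $1$. Then $X_H$ is the relative spectrum of $\Sym\CE_\fh$. Let $\pi\colon X\times X_G\to X_{M,0}\times X_{G,0}$ be the projection. The weight $n$ part of $\pi_*K_Q$ is $\mu_{Q*}\Sym^n\CE_\fq$.

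Consider the exact sequence $0\to\fp\to\fm\oplus\fg\to\mathfrak{c}\to0$ of representations of ${}^LP$. It gives a Koszul resolution of $\Sym\CE_\fp$ over $\Sym\CE_{\fm\oplus\fg}$. The latter algebra defines the base change of $\pi$ along $\mu_P$. Therefore $K_P$ has an exhaustive increasing $\Gm$-equivariant filtration with graded pieces
\[
\pi^*\mu_{P*}\Sym^n(\CE_{\mathfrak{c}}[1]),\qquad n\geq0 .
\]
The $\Gm$-equivariant $R\Hom$ from the $n$-th piece to $K_Q\otimes\CR$ is
\[
R\Hom\big(\mu_{P*}\Sym^n(\CE_{\mathfrak{c}}[1]),\ \mu_{Q*}\Sym^n\CE_\fq\otimes\CR\big).
\]
The first symmetric power is a complex of vector bundles in degrees $[-2n,-n]$, and the second is one in degrees $[-n,0]$. By \eqref{step1}, this $R\Hom$ lies in $D^{\geq c}$. Hence so does $R\Hom^{\Gm}(K_P,K_Q\otimes\CR)$.

\medskip
\emph{Step 3: every morphism is graded.} Writing $\langle n\rangle$ for the shift of weights, we have
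\[
R\Hom(K_P,K_Q\otimes\CR)=R\Hom^{\Gm}\Big(K_P,\bigoplus_{n\in\mathbb{Z}}K_Q\otimes\CR\langle n\rangle\Big).
\]
The element $(\phi(\Fr^d),q^{-d})\in H\times\Gm$ fixes the point $(\phi,N)$. This defines an automorphism $\theta$ of the identity map of $X_H/\Gm$, functorial in $H$. The construction is valid for the derived structure. Indeed, $X_H$ is open and closed in the homotopy fixed points of $\Gamma$ on $\fh/H$, where the action of $\Fr$ is scaled by $q^{-1}$. The central element $\Fr^d$ acts on $\fh/H$ as the scalar $q^{-d}$, and its action on the fixed points is canonically trivial.

In the same way $\theta$ is defined on $(X\times X_G)/\Gm$, so it acts naturally on all equivariant complexes there. It acts trivially on structure sheaves, hence on $K_P$ and on $K_Q\otimes\CR$. On $K_Q\otimes\CR\langle n\rangle$ it acts by $q^{\pm dn}$. Thus $\theta-1$ is zero on $K_P$ and invertible on the sum of the terms with $n\neq0$. So that sum contributes nothing, and Step 2 finishes the proof.
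\end{proof}

The cases $c=0,1,2$ give the three assertions below.

\begin{corollary}\label{sheaf}
The presheaves $\CN$ and $\CZ$ are \'etale sheaves on $\bar X$. Restriction to a dense open subset is injective. It is bijective if the complement has codimension at least two.
\end{corollary}

\subsection{Intertwining over the slices}

Let $\phi$ be semisimple and let $\Omega$ be as in Lemma \ref{slice}. Let $Y'\to Y_G$ be the finite \'etale cover obtained by dividing by $S'=S_G^\circ S_M$ instead of $S_G$. Since $S_P\subset S'$, we can form the direct image $K'_P$ of $\CO_{Y_P}$ on $Y_M\times Y'$, and similarly $K'_Q$.

\begin{lemma}\label{local}
Over any open subset of $\Omega$, direct image identifies $\Hom(K'_P,K'_Q)$ with $\CN$, compatibly with $J^\circ$ and with the action of $\CZ$. Moreover, $\CN|_U$ is free over $\CZ|_U$ with basis $J^\circ_{Q|P}$.
\end{lemma}

\begin{proof}
First take $Y_G$ in place of $Y'$. The kernels are supported over the graph of $\Omega\to\Omega_G$. The \'etale map $\Omega\times\Omega_G\to\Omega\times\bar X_G$ carries this graph isomorphically onto the graph of $\Omega\to\bar X_G$. So the first assertion follows from Lemma \ref{slice} and excision. Apply it at a point of $U$ with $S_G=S_M$, where all the $Y_H$ coincide. We find that $\CN=\CZ\cdot J^\circ$ over a dense open subset $U'\subset U$.

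For the finite \'etale map $e\colon Y'\to Y_G$, the identity functor is a direct summand of $e^*e_*$. Hence $e_*\colon\Hom(K'_P,K'_Q)\to\CN$ has a retraction $\kappa$, compatible with restriction. Over $U'$ the map $e_*$ is surjective, since each $zJ^\circ$ is already defined on $Y'$. So a section $a$ of $\CN$ agrees with $e_*\kappa(a)$ over $U'$, and then everywhere by Corollary \ref{sheaf}. Thus $e_*$ is bijective.

Finally, $Y'=Y_M=Y_P=Y_Q$ for every $\phi\in U$, which gives the last assertion.
\end{proof}

We next describe the general points of the divisor $\bar X\smallsetminus U$.

\begin{lemma}[General points of the boundary]\label{divisor}
Each irreducible component $D$ of $\bar X\smallsetminus U$ has a dense open subset $D^\circ$ with the following properties. For $\phi\in D^\circ$, the group $T=S_M^\circ$ is a central torus of $S_M$, we have $V_M=0$, and one of the following holds:
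\begin{enumerate}
\item[(a)] $S_G^\circ=T$, and $V_G$ is a line on which $T$ acts by a nontrivial character $\alpha$;
\item[(b)] $V_G=0$, and $S_G^\circ$ has semisimple rank one, with roots $\pm\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $S_M$, hence of $S_G$. By Lemma \ref{slice}, the map $t\mapsto\phi_t$ is quasi-finite near $1\in T$, and sends neighborhoods of $1$ onto neighborhoods of $\phi$ in $\bar X$. For $t$ near $1$, the data attached to $\phi_t$ are $C_{S_G}(t)$ and $V_G^t$. So the set $D^\circ$ of points of $D$ where $(\dim S_G,|\pi_0S_G|,\dim V_G)$ is lexicographically minimal is open in $D$.

Let $\phi\in D^\circ$, and let $T_0\subset T$ be the subgroup acting trivially on $S_G$ and on $V_G$. By minimality, $T_0$ contains the preimage of $D$ near $1$, so it has codimension at most one. Since $\phi\notin U$, the torus $Z$ is not contained in $T_0$. Hence $T_0$ has codimension one and $T=ZT_0$. It follows that $T$ acts trivially on $S_M$ and $V_M$. In particular $S_M^\circ=T$.

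Some power $\vartheta$ of $\phi(\Fr^d)$ lies in $T$. It is central in $S_G$, and it acts on $V_G$ by a scalar of infinite order. Thus $V_M=0$.

If $V_G\neq0$, then $T_0$ and $\vartheta$ generate a dense subgroup of $T$. So $T$ is central in $S_G$, and $S_G^\circ=T$. The group $S_G$ has finitely many orbits on $V_G$ (\cite{Vog93}, section 4), and $T$ acts through a torus of dimension one. Hence $V_G$ is a line. If $V_G=0$, then $S_G^\circ\neq T$, and all its roots are trivial on $T_0$. This is case (b).
\end{proof}

For $\phi\in D^\circ$ we have $Y_M=T\times BS_M$ and $\Omega\subset T$. A section $z$ of $\CZ$ over an open subset of $\Omega$ is therefore a family of functions $z_W$, indexed by the irreducible representations $W$ of $S_M$. Let $\lambda_W$ be the character of $T$ on $W$. After shrinking $\Omega$, the preimage of $\bar X\smallsetminus U$ is the irreducible divisor $f=\alpha-1=0$. Up to units,
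\begin{equation}\label{orders}
L(0,\fv)^{-1}=f^{\dim(\fv\cap\Lie S_G)},\qquad L(1,\fv)^{-1}=f^{\dim(\fv\cap V_G)}.
\end{equation}
We call $\phi\in D^\circ$ a \emph{wall point} if $\fv\cap\Lie S_G\neq0$. We are then in case (b), and we take $\alpha$ to be the root occurring in $\fv$.

\subsection{Integral intertwining operators}\label{sec-integral}

We can now describe the whole sheaf $\CN$. We abbreviate $J=J_{Q|P}$.

\begin{proposition}[Extension criterion]\label{criterion}
Let $\Omega_1\subset\bar X$ be open. Then $\CN(\Omega_1)$ consists exactly of the operators $zJ$, where $z\in\CZ(\Omega_1)$ satisfies
\begin{equation}\label{wall}
\ord_f(z_W)\geq\langle\lambda_W,\alpha^\vee\rangle+1
\end{equation}
at every wall point $\phi\in\Omega_1$ and for every $W$.
\end{proposition}

\begin{proof}
By Corollary \ref{sheaf} and Lemma \ref{local}, a section of $\CN$ over $\Omega_1$ is determined by its restriction to $\Omega_1\cap U$. This restriction is $zJ$ for a unique $z\in\CZ(\Omega_1\cap U)$. We determine when such an operator extends over the slice at a point $\phi\in D^\circ$.

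The kernel $K'_P$ decomposes under $S_M$. The term indexed by $W$ is the direct image $K_{P,W}$ of $W\otimes\CO_{Y_P}$ on $T\times Y'$. By Lemma \ref{local}, the operator $zJ$ extends over $\Omega$ if and only if each $z_WJ\colon K_{P,W}\to K_{Q,W}$ does. The stack $\Omega\times Y'$ is the quotient of an affine scheme by the reductive group $S'$. By averaging, we may therefore forget the equivariance. Then $K_{P,W}$ is a sum of $\dim W$ copies of a complex studied in section 2.

In case (a), this complex is $R$ or $R/u$, according to whether $V_G\subset\fp$ or not. The exceptional pair of Lemma \ref{line} occurs exactly when $V_G\subset\fv$. By \eqref{orders}, this is also when $J$ is a unit times $fJ^\circ$; otherwise $J$ is a unit times $J^\circ$. So $z_WJ$ extends if and only if $z_W$ is regular.

In case (b), the complex is $E_B$ for $B=S_P^\circ$ and $\lambda=\lambda_W$. If $\phi$ is not a wall point, then $S_P^\circ=S_Q^\circ$ and $J$ is a unit times $J^\circ$. The condition is again that $z_W$ be regular. At a wall point the two Borel subgroups are opposite, and $J$ is a unit times $f^{-1}J^\circ$. Proposition \ref{root} gives the condition
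\[
\ord_f(z_W)\geq\max(0,\langle\lambda_W,\alpha^\vee\rangle+1).
\]

Thus $zJ$ extends near $\phi$ if and only if $z$ extends near $\phi$ and satisfies \eqref{wall} when $\phi$ is a wall point. The complement of $U\cup\bigcup_DD^\circ$ has codimension at least two. We conclude by Corollary \ref{sheaf}, applied to both $\CN$ and $\CZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\phi$ be a wall point, represented in $M_\tau^\circ\sigma$, so that $A\subset T$. In this proof we write $\tilde\alpha$ for its root and $\alpha=\tilde\alpha|_A$. The root vectors for $\pm\tilde\alpha$ lie in $\fv^I$ and in $\fv_{P|Q}^I\simeq(\fv^I)^*$. By assumption, both commute with $[\fm^I,\fm^I]$. So their bracket is central in $\fm^I$, and the coroot $\tilde\alpha^\vee$ takes values in $A$. As it is orthogonal to $\ker\tilde\alpha$, it equals $\alpha^\vee$.

Every weight $\alpha$ of $A$ on $\fv^I$ arises in this way. Indeed, along each $Z$-orbit, $L(0,\fv_\alpha)^{-1}$ is a nonconstant polynomial in the nontrivial character $\alpha|_Z$, with constant term $1$. So it defines a nonempty divisor in $M_\tau^\circ\sigma\git M_\tau^\circ$. The image of this divisor under the finite map to $\bar X$ contains some $D$. Hence all the $\alpha^\vee$ are cocharacters.

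The stack $X$ is the quotient by $M^1_\tau$ of an affine scheme on which the normal subgroup $A$ acts trivially. The family of regular functions $(\Delta_\chi)_{\chi\in X^*(A)}$ is equivariant under $M^1_\tau$. Multiplying the $\chi$-weight part of an equivariant complex by $\Delta_\chi$ therefore defines an element $\Delta\in\CZ(X)$.

This element is invertible over $U$, and near the points of $D^\circ$ that are not wall points. At a wall point exactly one factor $L(0,\fv_\alpha)^{-1}$ vanishes, and it does so to order one. Hence
\[
\ord_f(\Delta_W)=\max(0,\langle\lambda_W,\tilde\alpha^\vee\rangle+1).
\]
By Proposition \ref{criterion}, $\Delta J$ extends to $\bar X$. If $zJ$ is any section of $\CN$, then $z/\Delta$ is a section of $\CZ$ outside a subset of codimension two. It lies in $\CZ(X)$ by Corollary \ref{sheaf}. Uniqueness and freeness follow by restriction to $U$.
\end{proof}

In the second case, the orders of vanishing required by \eqref{wall} are unbounded along a root string of $M$. We will show that the components of a central element satisfy congruences along such strings, which then force it to vanish. These congruences resemble the ones for affine Grassmannians in \cite{GKM04}.

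\begin{proof}[Proof of Theorem \ref{main}(2)]
\emph{Step 1: a base point.} Choose a Borel pair $(B_\tau,T_\tau)$ of $M_\tau^\circ$. Multiplying $\sigma$ by an element of $M_\tau^\circ$, we may assume that it preserves this pair. It then preserves the Borel subgroup $B_\tau(N_P\cap G_\tau)$ of $G_\tau^\circ$. Multiplying by an element of $T_\tau$, we may assume that it preserves a pinning. The resulting parameter $\phi$ is semisimple, since a power of $\phi(\Fr^d)$ is central in $G_\tau^\circ$. For the same reason $V_G=0$.

The torus $T=(T_\tau^\sigma)^\circ$ is maximal in $S_M$ and in $S_G$. The restriction to $T$ of any root of $G_\tau^\circ$ is a positive multiple of a root of $S_G^\circ$ (\cite{KS99}, section 1.3).

Let $h$ be the sum of the positive coroots of $M_\tau^\circ$. It belongs to the principal $\mathfrak{sl}_2$-triple of the pinning of $\fm^I$, which is fixed by $\sigma$. So $h$ lies in the span of the coroots of $S_M^\circ$. It also generates $[\fm^I,\fm^I]$ as an ideal, so it acts nontrivially on $\fv^I$. Whether a root occurs in $\fv$ depends only on the ray spanned by its restriction to $Z$. We obtain a root $\alpha$ of $S_G^\circ$ occurring in $\fv$ with $\alpha(h)\neq0$. Hence there is a root $\beta$ of $S_M^\circ$ with
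\[
\langle\beta,\alpha^\vee\rangle>0 .
\]

\emph{Step 2: vanishing along $\alpha$.} Let $zJ\in\CN(\bar X)$. By Proposition \ref{criterion}, $z\in\CZ(X)$. Pull $z$ back to the slice $Y_M=S_M^\circ/S_M$ at $\phi$. For each representation $E$ of $S_M$, it acts on $E\otimes\CO$. This gives a conjugation equivariant regular function $s\mapsto z(s)\in\End(E)$ on the preimage of $\Omega$ in $S_M^\circ$.

Put $C=C_{S_M}(T)$. For general $t\in T$, the slice at $\phi_t$ is $T\times BC$. So for each irreducible representation $W$ of $C$, the operator $z(t)$ acts on the $W$-isotypic part of $E$ by a scalar $z_W(t)$ independent of $E$. The function $z_W$ is a matrix coefficient of $z$, so it lies in the local ring $\CO_{T,1}$. Let $\mathfrak{a}$ be the maximal ideal of this ring.

For general $t\in(\ker\alpha)^\circ$, the parameter $\phi_t$ is a wall point. Its centralizer in $M$ contains $C$ and centralizes $T$, so it equals $C$. Therefore \eqref{wall} gives
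\begin{equation}\label{alpha}
z_W\in\mathfrak{a}^{\,m}\qquad\text{whenever }\langle\lambda_W,\alpha^\vee\rangle+1\geq m\geq0 .
\end{equation}

\emph{Step 3: congruences along $\beta$.} Let $e\in\Lie S_M$ be a root vector for $\beta$. We also write $\beta$ for the character of $C$ on $ke$. With $y=(1-\beta(t)^{-1})^{-1}$, we have
\[
t\exp(e)=\exp(-ye)\,t\,\exp(ye).
\]
By equivariance, for $v$ in the $W$-isotypic part of $E$,
\[
z(t\exp e)\,v=\sum_{m\geq0}\frac{y^m}{m!}\Big(\sum_{j=0}^m(-1)^{m-j}\binom{m}{j}z_{W\otimes\beta^j}(t)\Big)e^mv .
\]
The left side is regular at $t=1$, and the vectors $e^mv$ have distinct weights.

Given $W$ and $m$, we can choose $E$ and $v$ with $e^mv\neq0$. Indeed, the regular representation $\CO(S_M)$ surjects onto $\CO(C\ltimes\exp(ke))$. The latter contains $W\otimes\beta^m$, and $e$ acts surjectively on it. Since $y^{-1}\in\mathfrak{a}$, we conclude that
\begin{equation}\label{beta}
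\sum_{j=0}^m(-1)^{m-j}\binom{m}{j}z_{W\otimes\beta^j}\in\mathfrak{a}^{\,m}\qquad\text{for all $W$ and $m$.}
\end{equation}

\emph{Step 4: conclusion.} Fix $W$ and $m$. By \eqref{alpha}, we have $z_{W\otimes\beta^j}\in\mathfrak{a}^m$ for all large $j$. By \eqref{beta} and descending induction, this holds for all $j$. So $z_W\in\bigcap_m\mathfrak{a}^m=0$ for every $W$. Thus $z$ vanishes over a dense open subset of $\bar X$, and $z=0$ by Corollary \ref{sheaf}.
\end{proof}

\subsection{The open cell and the unnormalized intertwining operator}\label{sec-open}

\begin{proof}[Proof of Theorem \ref{unnorm}]
The locus $L(0,\fv)^{-1}\neq0$ contains no wall point, so (1) is a special case of Proposition \ref{criterion}.

For (2), we use $!$-pullback and base change for bounded below complexes, as in \cite{GR17}. Let $\iota\colon X\to X_P$ and $\bar\iota\colon X\to X_{\bar P}$ be the natural maps. The open Bruhat cell gives an open immersion $\fm/M\to\fp/P\times_{\fg/G}\bar\fp/\bar P$. Passing to fixed points of $\Gamma$, we see that $(\iota,\bar\iota)\colon X\to X_P\times_{X_G}X_{\bar P}$ is an open immersion. Base change followed by restriction to this open substack gives a transformation $p_P^!p_{\bar P*}\to\iota_*\bar\iota^!$. We obtain a natural map
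\begin{equation}\label{restrict}
\Hom(\Eis_P\CF,\Eis_{\bar P}\CG)=\Hom(q_P^*\CF,p_P^!p_{\bar P*}q_{\bar P}^*\CG)\to\Hom(\CF,\bar\iota^!q_{\bar P}^*\CG).
\end{equation}
Over $U$, the maps $\iota$, $\bar\iota$ and $q_{\bar P}$ are isomorphisms. There is then a tautological isomorphism $\bar\iota^!q_{\bar P}^*\simeq\mathrm{id}$. Under it, \eqref{restrict} sends $J^\circ_{\bar P|P}$ to the identity, by the definition of $J^\circ$.

It remains to construct such an isomorphism over all of $\bar X$ and to compare the two. Put $\fu=\fn_{\bar P}^I=\fv^I$. Over a point $(\phi,N)$ of $X$, the stack $X_{\bar P}$ consists of the pairs $(x,N')\in\exp(\fu)\times\fu$ satisfying the $\fu$-valued equation
\[
\big(1-q^{-1}\Ad(x\phi(\Fr))\big)(N+N')=0,
\]
modulo the group $\exp(\fu)$. So $q_{\bar P}$ is quasi-smooth of relative dimension $0$, and $q_{\bar P}^!=q_{\bar P}^*\otimes\omega$ for a line bundle $\omega$.

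A volume form on $\fu$ gives forms $dx$ and $dN'$ in the two variables, a form $dg$ on the group, and a form $dw$ on the target of the equation. The section
\[
\omega_0=\frac{dx}{dg}\cdot\frac{dN'}{dw}
\]
does not depend on the volume form, so it is a global generator of $\omega$. It gives isomorphisms $\bar\iota^!q_{\bar P}^*\simeq\bar\iota^!q_{\bar P}^!=\mathrm{id}$. We define $\rho$ by composing \eqref{restrict} with them.

Over $U$, we compare $\omega_0$ with the tautological generator at the point $(x,N')=(1,0)$. The orbit map has Jacobian $\det(1-\phi(\Fr)\mid\fu)$ in the variable $x$. The equation has Jacobian $\det(1-q^{-1}\phi(\Fr)\mid\fu)$ in the variable $N'$. By change of variables, $\omega_0$ is $L(1,\fv)/L(0,\fv)$ times the tautological generator, up to a sign which we absorb in $\omega_0$. Hence
\[
\rho(J^\circ_{\bar P|P})=\frac{L(1,\fv)}{L(0,\fv)},\qquad\text{that is,}\qquad\rho(J_{\bar P|P})=\mathrm{id}.\qedhere
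\]
\end{proof}

\section{Compatibility with classical intertwining operators}

\subsection{The categorical hypothesis}

We fix an isomorphism $k\simeq\mathbb{C}$ and Haar measures on the unipotent groups. For a parabolic subgroup $\bP$, we let $P$ be the dual of the parabolic \emph{opposite} to $\bP$. Together with the use of the arithmetic Frobenius, this makes our L-factors agree with those of Langlands' conjecture, evaluated on semisimple parameters (\cite{Che26}, Remark 1.2.5).

\begin{hypothesis}[Categorical correspondence]\label{hyp}
For each Levi subgroup $\bL$ with $\bM\subset\bL\subset\bG$, there is a fully faithful $k$-linear functor $\LL_\bL$ from finitely generated smooth representations of $\bL(F)$ to the homotopy category of $D\Coh(\Par_L)$, with the following properties.
\begin{enumerate}
\item If $\bP$ is a parabolic subgroup of $\bL'$ with Levi subgroup $\bL$, then $\LL_{\bL'}\circ\, i_\bP\simeq\Eis_P\circ\LL_\bL$.
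\item The semisimple parameter $\phi_\pi$ of an irreducible representation $\pi$ of $\bM(F)$ is compatible with unramified twists.
\end{enumerate}
Here $\phi_\pi$ is defined by the action of functions on $\LL_\bM\pi$.
\end{hypothesis}

For extended pure inner forms, the existence of such functors with property (1) is part of \cite{Che26}, Conjecture 4.1.1. Property (2) holds when $\phi_\pi$ is the Fargues--Scholze parameter (\cite{FS}, Theorem I.9.6), as it is in their conjecture.

Fix a block $\fs$ of $\bM(F)$. Its center $\CZ_\fs$ is a domain, with fraction field $K$. So $\LL_\bM$ sends $\fs$ to sheaves on a single component $X$, and it induces a homomorphism $\CO(\bar X)\to\CZ_\fs$. By (2), the image of $\delta$ is nonzero.

By a \emph{rational transformation} $i_\bP\to i_\bQ$ we mean a map $i_\bP\pi\to i_\bQ(\pi\otimes_{\CZ_\fs}K)$, natural in finitely generated $\pi\in\fs$. For coherent $\CF$, the operator $J_{Q|P}(\CF)$ lies in $\Hom(\Eis_P\CF,\Eis_Q\CF)[1/\delta]$, where $\delta$ acts through the target. By full faithfulness, $J_{Q|P}$ thus defines a rational transformation, which we denote by the same symbol.

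\subsection{Proof of the compatibility result}

The next lemma is a form of the usual uniqueness of intertwining operators (see \cite{Wal03}, IV.1, \cite{Dat05}, and \cite{MT25} for the construction over the Bernstein center).

\begin{lemma}\label{unique}
The rational transformations $i_\bP\to i_\bQ$ form a line over $K$, spanned by $J_{\bQ|\bP}$. The endomorphism ring of $i_\bP$ on $\fs$ is $\CZ_\fs$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, a rational transformation is a natural map $(r_\bQ i_\bP\pi)_\fs\to\pi\otimes K$. The ring $\CZ_\fs$ acts on the source in two ways, through $\pi$ and as the center. The map is linear for both actions. So it factors through the localization at the diagonal prime ideal of $\CZ_\fs\otimes\CZ_\fs$.

The geometric lemma filters the source with subquotients $F_w(\pi)$, where the functors $F_w$ are exact and $F_1=\mathrm{id}$. Let $w$ be a nontrivial double coset and let $\pi$ have finite length. For a general unramified character $\chi$, the central exponents of $F_w(\pi\otimes\chi)$ differ from those of $\pi\otimes\chi$ (\cite{Wal03}, proof of IV.1.1).

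Let $\Pi$ be Bernstein's progenerator of $\fs$. Apply the above to the quotients of $\Pi$ by maximal ideals of $\CZ_\fs$. It shows that the support of the finite $\CZ_\fs\otimes\CZ_\fs$-module $\Hom(\Pi,F_w\Pi)$ does not contain the diagonal. Hence only $F_1$ survives the localization. The rational transformations are therefore the natural maps $\pi\to\pi\otimes K$, that is, the elements of $K$. By its definition, $J_{\bQ|\bP}$ corresponds to $1$.

An endomorphism of $i_\bP$ is determined by its value on $\Pi$, which is torsion-free over $\CZ_\fs$. So it is given by some $z\in K$ preserving $i_\bP\Pi$. As $i_\bP$ is exact and faithful, $z$ preserves $\Pi$. Thus $z\in\CZ_\fs$.
\end{proof}

We use three further classical results.
\begin{enumerate}
\item[(i)] (Bernstein's second adjointness; see \cite{BK15}.) The inclusion $\eta\colon\mathrm{id}\to r_{\bar\bP}i_\bP$ of the open cell is the unit of an adjunction between $i_\bP$ and $r_{\bar\bP}$.
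\item[(ii)] (\cite{Wal03}, IV.1 and IV.3.) The operators $J_{\bQ|\bP}$ are compatible with induction in stages and multiplicative along minimal galleries. Consequently, if $(\bM_0,\pi_0)$ is the cuspidal support of $\pi$, the scalar $J_{\bP|\bar\bP}J_{\bar\bP|\bP}(\pi)$ is a constant times $\prod_aj_a(\pi_0)$. Here $a$ runs over the reduced roots of the split center of $\bM_0$ in the unipotent radical of $\bP$, and $j_a$ is the corresponding scalar in corank one.
\item[(iii)] (Silberger's formula; see \cite{Hei11}, section 1.) On the unramified twists $\pi_0\otimes\chi$, the function $j_a$ has the form
\[
j_a=c_a\,\frac{(1-b_1x)(1-b_1x^{-1})(1+b_2x)(1+b_2x^{-1})}{(1-x)(1-x^{-1})(1+x)(1+x^{-1})}
\]
with $c_a\neq0$ and $0<b_1,b_2\leq1$. Here $x$ is a constant times the value of $\chi$ on an element in the direction of the coroot of $a$. In particular, $j_a$ has the same finite nonzero limit at $x=0$ and at $x=\infty$.
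\end{enumerate}

We do not compare the Mackey filtrations on the two sides. Instead, second adjointness shows that the classical operator is a regular multiple of the spectral one. The behavior at infinity then shows that the multiplier is a unit.

\begin{proof}[Proof of Theorem \ref{compat}]
\emph{Step 1: divisibility for opposite parabolic subgroups.} By Hypothesis \ref{hyp}, the map $\rho$ of Theorem \ref{unnorm} gives a map
\[
\rho\colon\Hom(i_\bP\pi,i_{\bar\bP}\pi')=\Hom(r_{\bar\bP}i_\bP\pi,\pi')\to\Hom(\pi,\pi'),
\]
natural in finitely generated $\pi,\pi'\in\fs$. The functor $r_{\bar\bP}i_\bP$ preserves finite generation. So by the Yoneda lemma, $\rho$ is precomposition with a natural map $\eta'\colon\pi\to r_{\bar\bP}i_\bP\pi$. By (i), $\eta'$ is obtained from $\eta$ by applying an endomorphism of $i_\bP$. By Lemma \ref{unique}, $\eta'=\eta\circ z$ for some $z\in\CZ_\fs$.

The adjoint of $J_{\bar\bP|\bP}$ is a rational retraction of $\eta$, so $\rho(J_{\bar\bP|\bP})=z$. By Theorem \ref{unnorm}, $\rho(J_{\bar P|P})=1$. The two operators are proportional by Lemma \ref{unique}. Hence
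\[
J_{\bar\bP|\bP}=zJ_{\bar P|P}.
\]
In the same way, $J_{\bP|\bar\bP}=z'J_{P|\bar P}$ with $z'\in\CZ_\fs$. Since $J^\circ_{P|\bar P}J^\circ_{\bar P|P}=1$, we obtain
\begin{equation}\label{product}
J_{\bP|\bar\bP}J_{\bar\bP|\bP}=zz'\,\Lambda_{\bar P|P}.
\end{equation}

\emph{Step 2: the function $zz'$ is constant.} Let $\nu\colon\Gm\to Z$ be a cocharacter defining $P$, and let $\chi_y$ be the unramified character of $\bM(F)$ attached to $\nu(y)$. Fix an irreducible $\pi\in\fs$ in general position, and evaluate \eqref{product} at $\pi\otimes\chi_y$.

Each variable $x$ in (iii) becomes a nonconstant monomial in $y$. By (ii) and (iii), the left side has the same finite nonzero limit at $y=0$ and at $y=\infty$, and this limit does not depend on $\pi$. On the right side,
\[
\Lambda_{\bar P|P}=\prod_i\frac{(1-q^{-1}x_i)(1-q^{-1}x_i^{-1})}{(1-x_i)(1-x_i^{-1})},
\]
where the $x_i$ are the eigenvalues of Frobenius on $\fn_P^I$. They are nonconstant monomials in $y$, by Hypothesis \ref{hyp}(2). So $\Lambda_{\bar P|P}$ tends to $q^{-\dim\fn_P^I}$ at both ends.

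It follows that the Laurent polynomial $y\mapsto zz'(\pi\otimes\chi_y)$ is a nonzero constant independent of $\pi$. Thus $zz'\in k^\times$, and $z$ is a unit. This proves (1) and (2) for $\bQ=\bar\bP$.

\medskip
\emph{Step 3: general pairs.} Suppose that $\bP$ and $\bQ$ are adjacent. Their common wall defines a Levi subgroup $\bL$ in which they induce opposite parabolic subgroups. The classical operator is induced from $\bL$ by (ii). The spectral one is induced from $L$, by the transitivity of Eisenstein series and the definition of $J^\circ$. By Lemma \ref{unique}, the identifications obtained by induction in stages differ from the given ones by units of $\CZ_\fs$. So (1) and (2) for $(\bP,\bQ)$ follow from Steps 1 and 2 applied to $\bL$. Let $c_\bL$ be the constant in (2).

Both kinds of operators, as well as the L-factors, are multiplicative along minimal galleries. This gives (1) and (2) in general.

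For (3), choose square roots of the $c_\bL$. Let $c_{Q|P}$ be the product of the $c_\bL^{-1/2}$ over the walls separating $\bP$ from $\bQ$, and put
\[
J'_{\bQ|\bP}=c_{Q|P}\,\frac{L(1,\fv_{Q|P})}{L(0,\fv_{Q|P})}\,J_{\bQ|\bP}.
\]
These operators are multiplicative along minimal galleries, and $J'_{\bP|\bQ}J'_{\bQ|\bP}=1$ for adjacent pairs. Hence $J'_{\bR|\bQ}J'_{\bQ|\bP}=J'_{\bR|\bP}$ whenever $\bR$ is adjacent to $\bQ$. The general case follows by induction on the distance from $\bQ$ to $\bR$.
\end{proof}

\begin{remark}[Monodromy]
The function $\Lambda_{Q|P}^{-1}$ is the product of the $\gamma$-factors of $\fv$ and $\fv^*$ at $0$, up to a constant on each orbit of unramified twists. These $\gamma$-factors do not depend on the monodromy. So parts (2) and (3) of Theorem \ref{compat} also hold for the L-factors of any Weil--Deligne parameter with semisimplification $\phi_\pi$, with constants depending on the orbit.
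\end{remark}

\begin{remark}[The constant]\label{sharp}
Langlands' conjecture expresses $c$ through the Artin conductor of $\fv$. This does not follow from Hypothesis \ref{hyp}. Take $\bG=GL_2$ and let $\bM$ be the diagonal torus. The components of $\Par_M$ are indexed by pairs $(\chi_1,\chi_2)$ of characters of $\CO_F^\times$. Once each such character is extended to $F^\times$, the diagram formed by $X$, $X_P$, $X_{\bar P}$ and $X_G$ depends only on whether $\chi_1=\chi_2$.

So any permutation of the set of characters of $\CO_F^\times$ induces compatible automorphisms of the stacks of parameters, commuting with unramified twists. Composing the functors $\LL$ with them preserves Hypothesis \ref{hyp} and leaves $c$ unchanged. But it can change the conductor of $\chi_1\chi_2^{-1}$.
\end{remark}

\end{document}
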